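\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}

\title{Matrix Bernstein Inequalities with the True Variance\\ for Strong Rayleigh Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Negative correlations can make the variance of a random matrix far smaller than it would be under independent sampling. We prove matrix Bernstein inequalities for strong Rayleigh distributions that retain this gain. For a nonlinear function whose increments are dominated by those of a linear statistic, the variance proxy is the true matrix variance of that statistic, up to a logarithm. This recovers the bounds of Kathuria and of Adamczak and Kavvadias for these distributions up to constants, and it can lower the scale of deviations from $\sqrt k$ to $\log k$ for a $k$-homogeneous measure. For sums of $d\times d$ matrices we obtain the true variance with the optimal constant, at the cost of a factor $O(\sqrt{\log 2d})$ in the subexponential term only. We also compare such sums with their Gaussian models, which can remove the dimensional logarithm from the leading term. The proofs combine a semidefinite bound on how the covariance responds to an external field with a maximum principle on the set of strong Rayleigh measures.
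\end{abstract}

\section{Introduction}

Bernstein's inequality says that a sum of small independent terms has Gaussian tails on the scale of its standard deviation. Its matrix form \cite{Tro15} states that a sum $X$ of independent centered Hermitian $d\times d$ matrices of norm at most $R$ satisfies
\begin{equation}\label{eq:indep}
\Pr[\|X\|\ge t]\le 2d\exp\Big(-\frac{t^2}{2\|\E X^2\|+2Rt/3}\Big).
\end{equation}

Much work has gone into extending \eqref{eq:indep} to negatively dependent variables. The central class is that of strong Rayleigh measures \cite{BBL09}, which contains determinantal measures and random spanning trees. Pemantle and Peres \cite{PP14} treated scalar Lipschitz functions, and matrix Chernoff bounds were proved in \cite{KS18,KKS22}. For a $k$-homogeneous measure and a matrix valued function $F$ that is $L$-Lipschitz in the Hamming distance, Kathuria \cite{Kat20} showed that
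\begin{equation}\label{eq:kat}
\Pr[\|F-\E F\|\ge t]\le 2d\exp\Big(-\frac{t^2}{32(kL^2+t\sqrt k L)}\Big);
\end{equation}
see also the independent work \cite{ABY20}. Adamczak and Polaczyk \cite{AP21} removed the term $t\sqrt kL$. The strongest results we know are those of Adamczak and Kavvadias \cite{AK25}, who allow a matrix valued Lipschitz constant in each coordinate, and of Ercan \cite{Erc26}, who treats all homogeneous Lorentzian measures.

The variance proxies in these papers are built from $k$, from the marginals, or from worst case local variations. They do not involve the correlations. Yet a smooth linear statistic of $k$ repelling points can have bounded variance as $k\to\infty$. In this paper we prove inequalities governed by the actual covariance.

A probability measure $\pi$ on $\{0,1\}^n$ is \emph{strong Rayleigh} if its generating polynomial $\sum_x\pi(x)\prod_j z_j^{x_j}$ is \emph{stable}, that is, nonzero whenever all $z_j$ have positive imaginary part. It is \emph{$k$-homogeneous} if $\sum_jx_j=k$ on its support $\Omega$. We write $x\sim y$ if $x-y$ equals $\pm e_i$ (a flip) or $e_i-e_j$ (a swap). Let $\HH_d$ be the space of Hermitian $d\times d$ matrices, let $\|\cdot\|$ be the operator norm, and put $|B|^2=B^*B$.

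Throughout, $\pi$ is strong Rayleigh, not necessarily homogeneous. We fix matrices $B_1,\dots,B_n$ of a common size, with $d$ columns, and set
\[
B(x)=\sum_j x_jB_j,\qquad \Var_\pi[B]=\E_\pi|B-\E_\pi B|^2,\qquad w=\Big\|\sum_j\Var_\pi(x_j)|B_j|^2\Big\|.
\]
We let $R$ and $v$ be any positive numbers with
\begin{equation}\label{eq:param}
R\ge\max_j\|B_j\|,\qquad v\ge\|\Var_\pi[B]\|,\qquad\text{and put}\qquad \ell=2+\log_+\frac{2w}{v},
\end{equation}
where $\log_+=\max(\log,0)$. The number $w$ is the norm of the variance that $B$ would have under independent sampling. We will see that $v=2w$ is always allowed, and then $\ell=2$. The gain comes when $v$ can be taken much smaller than $w$.

\begin{theorem}\label{thm:lip}
Let $F:\Omega\to\HH_d$ satisfy $(F(x)-F(y))^2\preceq|B(x)-B(y)|^2$ for all $x\sim y$ in $\Omega$. Then for all $t>0$,
\[
\Pr[\|F-\E F\|\ge t]\le 2d\exp\Big(-\frac{t^2}{4\ell(v+3Rt)}\Big).
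\]
\end{theorem}

An $L$-Lipschitz function satisfies the hypothesis with $B_j=\sqrt2L\,e_j\otimes I$. The denominator in \eqref{eq:kat} is then replaced by $22L^2\sum_j\Var(x_j)+46Lt$, and $\sum_j\Var(x_j)\le k$. Other choices of $B_j$ express that $F$ changes little when an element is swapped for a similar one.

When $F$ is itself linear, the variance term becomes exactly that of \eqref{eq:indep}.

\begin{theorem}\label{thm:sum}
Suppose $B_j\in\HH_d$, let $X=\sum_jx_jB_j$, and put $d_*=\min\{\Tr\Var_\pi[X],w\}/v\le d$. Then for all $t>0$,
\[
\Pr[\|X-\E X\|\ge t]\le 2d\exp\Big(-\frac{t^2}{2v+12Rt\sqrt{5+\log_+d_*}}\Big).
\]
\end{theorem}

The coefficient of $v$ is optimal, by the central limit theorem for independent bits. Our last theorem shows that the whole covariance structure of $X$ can be used.

\begin{theorem}\label{thm:gauss}
With $X$ as above, let $Z=\sum_j\xi_jB_j$, where $\xi$ is a Gaussian vector with the same mean and covariance as $x\sim\pi$. For all $A\in\HH_d$ and real $\theta$ with $|\theta|\le 1/(14R\ell)$,
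\[
\big|\log\E\Tr e^{A+\theta X}-\log\E\Tr e^{A+\theta Z}\big|\le 4|\theta|^3Rv\ell .
\]
\end{theorem}

We compare these results with \cite{AK25,Erc26} in Section~\ref{sec:compare}. In the scalar case, Breuer and Duits \cite{BD14} proved a Bernstein inequality with the true variance for linear statistics of determinantal projection processes, and Michelen and Sahasrabudhe \cite{MS19} proved central limit theorems for stable generating polynomials. Nonasymptotic Gaussian universality for independent matrix sums is due to Brailovskaya and van Handel \cite{BvH24}, and Tropp \cite{Tro26} gives a comparison of trace exponentials for such sums. Other kinds of dependence are treated in \cite{VWS23,BDM26}.

The main step is Theorem~\ref{thm:cov}, which shows that the matrix variance controls its own fluctuations as coordinates are gradually revealed. The operator $\cL$ that we use to exploit it is the generator of a coordinatewise form of Eldan's stochastic localization \cite{Eld13,CE22}, and the idea of following the covariance comes from that method. We work with supersolutions, as in Burkholder's Bellman function method, so no stochastic process has to be constructed.

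\section{A Covariance Inequality for Strong Rayleigh Measures}

Every strong Rayleigh measure on $\{0,1\}^n$ is a marginal of a homogeneous strong Rayleigh measure on $\{0,1\}^{2n}$ \cite[Theorem 4.2]{BBL09}. Put $B_j=0$ on the new coordinates and let $F$ ignore them. A swap in the larger cube projects to a swap, a flip or no move, so all hypotheses and parameters are preserved. \emph{In the proofs we therefore assume that $\pi$ is homogeneous.}

Let $\cK$ be the set of strong Rayleigh measures with support contained in $\Omega$. It is compact by Hurwitz's theorem. For $\nu\in\cK$, let $p=p(\nu)$ be the mean, $\Sigma=\Sigma(\nu)$ the covariance matrix, and $s_i=p_i(1-p_i)$. Call $i$ \emph{active} if $s_i>0$. For active $i$, let $\nu^0,\nu^1$ be $\nu$ conditioned on $x_i=0$ and on $x_i=1$, and set
\[
\nu^r=r\nu^1+(1-r)\nu^0,\qquad 0<r<1 .
\]
Up to normalization, the generating polynomial of $\nu^r$ comes from that of $\nu$ by a positive rescaling of $z_i$. Hence $\nu^r\in\cK$. For a function $\Psi$ on $\cK$, we denote by $\partial_i\Psi(\nu)$ and $\partial_i^2\Psi(\nu)$ the first two derivatives of $\Psi(\nu^r)$ at $r=p_i$, where $\nu^r=\nu$.

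By the stochastic covering property of strong Rayleigh measures \cite{PP14}, there is a coupling $(x,y)$ of $\nu^1$ and $\nu^0$ in which, off coordinate $i$, the vector $y$ is obtained from $x$ by raising at most one entry. By homogeneity,
\begin{equation}\label{eq:coupling}
x-y=e_i-e_J\quad\text{for a random }J\ne i .
\end{equation}
Let $P_{ij}=\Pr[J=j]$. For $j\neq i$, taking expectations gives $s_iP_{ij}=-\Sigma_{ij}$. Define
\[
\delta_i=\partial_ip=\sum_jP_{ij}(e_i-e_j),\qquad N_i=\sum_jP_{ij}(e_i-e_j)(e_i-e_j)^{\mathsf T}.
\]
Then $N_i-\delta_i\delta_i^{\mathsf T}=\Cov(e_J)\succeq0$. Sums over $i$ will always run over active coordinates. Since $\Sigma$ is symmetric with zero row sums,
\begin{equation}\label{eq:laplacian}
\sum_is_iP_{ij}=s_j,\qquad \sum_is_iN_i=2\Sigma .
\end{equation}

\begin{theorem}\label{thm:cov}
For every $\nu\in\cK$ and every active $i$,
\[
-N_i\preceq\partial_i\Sigma\preceq N_i,\qquad \partial_i^2\Sigma=-2\delta_i\delta_i^{\mathsf T}.
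\]
\end{theorem}

\subsection{Proof of Theorem \ref{thm:cov}}

Write the generating polynomial of $\nu$ as $g=(1-p_i)g_0+p_iz_ig_1$, where $g_0,g_1$ do not involve $z_i$. The ratio $h=g_0/g_1$ is homogeneous of degree one, with $h(\one)=1$ and $\frac{\partial h}{\partial z_j}(\one)=P_{ij}$.

We first show that $D^2h(\one)\preceq0$. This concavity is classical (see \cite{BGLS01}), and the argument is short. The polynomial $g_1$ is stable, being a multiple of a nonzero derivative of $g$. If all $z_j$ with $j\ne i$ lie in the upper half-plane, then $\operatorname{Im}h(z)\ge0$; otherwise $g$ would vanish at a point $z_i$ of the upper half-plane. So for a real vector $a$, the real rational function
\[
\zeta\longmapsto h(a+\zeta\one)=\zeta+Dh(\one)[a]+\frac{D^2h(\one)[a,a]}{2\zeta}+O(\zeta^{-2})\qquad(\zeta\to\infty)
\]
has nonnegative imaginary part on the upper half-plane. The finite poles of such a function are real and simple, with negative residues. The coefficient of $1/\zeta$ is the sum of these residues, so $D^2h(\one)[a,a]\le0$.

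Let $\Sigma^0,\Sigma^1$ be the covariance matrices of $\nu^0,\nu^1$. Their $i$th rows and columns vanish, and
\begin{align*}
a^{\mathsf T}(\Sigma^0-\Sigma^1)a&=\frac{d^2}{du^2}\Big|_{u=0}\log h\big((e^{ua_j})_{j\ne i}\big)\\
&=D^2h(\one)[a,a]+\sum_jP_{ij}a_j^2-\Big(\sum_jP_{ij}a_j\Big)^2\le a^{\mathsf T}\Cov(e_J)\,a .
\end{align*}
Now apply this to the law of $\one-x$. Its generating polynomial $z_1\cdots z_n\,g(1/z_1,\dots,1/z_n)$ is stable, because $g$ is stable with real coefficients. Complementation preserves $\Sigma$, hence also $P_{ij}$, and it exchanges $\Sigma^0$ and $\Sigma^1$. Therefore
\[
\pm(\Sigma^1-\Sigma^0)\preceq\Cov(e_J)=N_i-\delta_i\delta_i^{\mathsf T}.
\]
Finally, $\Sigma(\nu^r)=r\Sigma^1+(1-r)\Sigma^0+r(1-r)\delta_i\delta_i^{\mathsf T}$. Differentiating and using $|1-2p_i|\le1$ gives both claims.\qed

\subsection{Matrix valued consequences}

We will use an elementary fact about Hermitian matrices. If $\pm S\preceq G$, then $S=G^{1/2}OG^{1/2}$ for a Hermitian contraction $O$, and so
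\begin{equation}\label{eq:square}
S^2\preceq\|G\|\,G .
\end{equation}
For a real symmetric $n\times n$ matrix $S$, write $S[B]=\sum_{j,l}S_{jl}B_j^*B_l$. The map $S\mapsto S[B]$ preserves the semidefinite order. Put $\rho=2R$ and define the following functions of $\nu\in\cK$:
\begin{align*}
V&=\Sigma[B]=\Var_\nu[B], & G_i&=N_i[B]=\sum_jP_{ij}|B_i-B_j|^2,\\
W_1&=2\sum_js_j|B_j|^2, & H_i&=2|B_i|^2+2\sum_jP_{ij}|B_j|^2 .
\end{align*}
By \eqref{eq:laplacian},
\begin{equation}\label{eq:GH}
0\preceq G_i\preceq H_i\preceq\rho^2I,\qquad \sum_is_iG_i=2V,\qquad\sum_is_iH_i=2W_1 .
\end{equation}
In particular $V\preceq W_1$, which shows that $v=2w$ is allowed in \eqref{eq:param} whenever $w>0$. Theorem~\ref{thm:cov} and the formulas $\partial_is_j=(1-2p_j)(\delta_i)_j$ and $\partial_i^2s_j=-2(\delta_i)_j^2$ give
\begin{equation}\label{eq:deriv}
\pm\partial_iV\preceq G_i,\qquad \partial_i^2V=-2|B(\delta_i)|^2,\qquad \pm\partial_iW_1\preceq H_i,\qquad\partial_i^2W_1\preceq-4|B_i|^2 .
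\end{equation}

Given positive \emph{weights} $\omega_i=\omega_i(\nu)$ on the active coordinates, define
\[
\cL\Psi=\frac12\sum_i\omega_i\,\partial_i^2\Psi,\qquad \Gamma(\Psi)=\sum_i\omega_i(\partial_i\Psi)^2 .
\]
The weights need not be continuous in $\nu$. For any weights, $\cL V\preceq0$. However, $V$ need not decay at a uniform rate, so we dominate it by a function that does. We call a polynomial map $W:\cK\to\HH_d$ a \emph{barrier with constant $b$} for the given weights if, on all of $\cK$,
\begin{equation}\label{eq:barrier}
V\preceq W,\qquad\cL W\preceq-W,\qquad\Gamma(V)\preceq b^2V,\qquad\Gamma(W)\preceq b^2W .
\end{equation}

\begin{lemma}\label{lem:bar1}
For the weights $\omega_i=s_i$, the function $W_1$ is a barrier with constant $\sqrt8R$, and $\|W_1(\pi)\|=2w$.
\end{lemma}
\begin{proof}
By \eqref{eq:deriv}, $\cL W_1\preceq-2\sum_is_i|B_i|^2=-W_1$. By \eqref{eq:square}--\eqref{eq:deriv}, $\Gamma(V)\preceq\rho^2\sum_is_iG_i=8R^2V$. The same computation with $H_i$ bounds $\Gamma(W_1)$.
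\end{proof}

The ratio $w/v$ can grow with $n$. To avoid it, we give more weight to those coordinates $i$ for which $B_J$ is typically close to $B_i$.

\begin{lemma}\label{lem:bar2}
There are weights and a barrier $W_2$ with constant $4R$ such that $\|W_2(\pi)\|\le2\Tr V(\pi)$.
\end{lemma}
\begin{proof}
The Gaussian kernel is positive semidefinite, so there are unit vectors $\phi_j\in\mathbb R^n$ with $\langle\phi_i,\phi_j\rangle=\exp(-\|B_i-B_j\|_{\HS}^2/\rho^2)$. We have $u\le2(1-e^{-u})$ on $[0,1]$ and $1-e^{-u}\le u$ for $u\ge 0$. Since $\|B_i-B_j\|\le\rho$, this gives
\begin{equation}\label{eq:embed}
\|B_i-B_j\|^2\le\rho^2|\phi_i-\phi_j|^2\le2\|B_i-B_j\|_{\HS}^2 .
\end{equation}
View the $\phi_j$ as matrices with one column, and define the scalars $Q=\Sigma[\phi]$ and $q_i=N_i[\phi]$. Then $\sum_is_iq_i=2Q$, and \eqref{eq:embed} gives $\|G_i\|\le\rho^2q_i\le2\Tr G_i$. So $W_2=\rho^2Q\,I$ satisfies $V\preceq W_2\preceq2(\Tr V)I$.

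Because the $\phi_j$ are unit vectors, $\langle\phi_i,\phi_i-\sum_jP_{ij}\phi_j\rangle=q_i/2$. Theorem~\ref{thm:cov} and Cauchy--Schwarz therefore give
\[
|\partial_iQ|\le q_i,\qquad\partial_i^2Q=-2\Big|\phi_i-\sum_jP_{ij}\phi_j\Big|^2\le-\frac{q_i^2}{2}.
\]
Take $\omega_i=2s_i/q_i$ if $q_i>0$, and $\omega_i=1$ otherwise. Then $\sum_i\omega_iq_i^2=4Q$, so $\cL Q\le-Q$ and $\Gamma(Q)\le4Q$. Thus $\cL W_2\preceq-W_2$ and $\Gamma(W_2)\preceq4\rho^2W_2$. Lastly, \eqref{eq:square} gives $\Gamma(V)\preceq\sum_i\omega_i\rho^2q_iG_i\preceq4\rho^2V$.
\end{proof}

\section{Bernstein Inequalities from the Covariance Inequality}

We turn the differential inequalities above into bounds on expectations with a maximum principle.

\begin{lemma}\label{lem:max}
Fix weights, a function $f:\Omega\to\mathbb R$ and $T\ge0$. Let $\Psi(\tau,\nu)$ be a continuous real function on $[0,T]\times\cK$, differentiable in $\tau$ and twice differentiable along the segments $\nu^r$. Suppose that
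\begin{enumerate}
\item[(i)] $\Psi(0,\nu)\ge f(x)$ when $\nu$ is the point mass at $x$;
\item[(ii)] $\cL\Psi\le0$ at $\tau=0$;
\item[(iii)] $\cL\Psi\le\partial_\tau\Psi$ for $0<\tau\le T$.
\end{enumerate}
Then $\E_\pi f\le\Psi(T,\pi)$.
\end{lemma}
\begin{proof}
Let $U=\Psi-\E_\nu f$ and $\varepsilon>0$. Since $\E_\nu f$ is affine in $\nu$, we have $\cL U=\cL\Psi$. Let $\nu$ minimize $U(0,\cdot)+\varepsilon\Tr\Sigma$ over $\cK$. At this point $\partial_i^2U\ge2\varepsilon|\delta_i|^2>0$ for every active $i$. By (ii) there is no active coordinate. So $\nu$ is a point mass, and the minimum is nonnegative by (i). Letting $\varepsilon\to0$ gives $U(0,\cdot)\ge0$.

Next minimize $U+\varepsilon\tau$ over $[0,T]\times\cK$. At a minimizer with $\tau>0$ we would have $\partial_\tau U\le-\varepsilon<0\le\cL U$, contrary to (iii). So the minimum is attained at $\tau=0$ and is nonnegative. Let $\varepsilon\to0$.
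\end{proof}

For $Y,S\in\HH_d$, the function $\Phi(Y)=\Tr e^Y$ satisfies
\begin{equation}\label{eq:hess}
D\Phi(Y)[S]=\Tr[e^YS],\qquad 0\le D^2\Phi(Y)[S,S]=\int_0^1\Tr[e^{uY}Se^{(1-u)Y}S]\,du\le\Tr[e^YS^2].
\end{equation}
The inequalities follow by diagonalizing $Y$ and using convexity of the exponential.

The proofs of Theorems~\ref{thm:lip} and~\ref{thm:sum} share the following setup. Let $F:\Omega\to\HH_d$ and $M(\nu)=\E_\nu F-\E_\pi F$, so that $\cL M=0$. Let $W$ be a barrier with constant $b$, and put $T=\log_+(\|W(\pi)\|/v)$. For $\theta>0$ and nonnegative functions $\lambda,\gamma$, consider
\[
Y=\theta M+\lambda(\tau)V+\gamma(\tau)W,\qquad\Psi=\Tr e^Y,\qquad f=\Tr e^{\theta(F-\E_\pi F)}.
\]
Condition (i) holds because $\Phi$ is monotone. Fix $\eta\in(0,1)$ and let $\kappa=b^2/\eta$. Operator convexity of the square gives
\[
\Gamma(Y)\preceq\frac{\theta^2}{1-\eta}\Gamma(M)+\frac2\eta\big(\lambda^2\Gamma(V)+\gamma^2\Gamma(W)\big).
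\]
By \eqref{eq:hess} and \eqref{eq:barrier}, we get $\cL\Psi\le\Tr[e^Y(\cL Y+\frac12\Gamma(Y))]\le\Tr[e^Y\Xi]$, where
\begin{equation}\label{eq:Xi}
\Xi=\frac{\theta^2}{2(1-\eta)}\Gamma(M)+\lambda\cL V+\kappa\lambda^2V+(\kappa\gamma^2-\gamma)W .
\end{equation}
We will choose $\gamma_0>0$ with $\kappa\gamma_0\le1/2$ and take
\[
\gamma(\tau)=\frac{\gamma_0e^{-\tau}}{1-\kappa\gamma_0+\kappa\gamma_0e^{-\tau}}\le2\gamma_0e^{-\tau},\qquad\text{which solves}\quad\gamma'=\kappa\gamma^2-\gamma .
\]
Suppose that
\begin{equation}\label{eq:goal}
\Xi\preceq0\ \text{ at }\tau=0,\qquad\Xi\preceq\lambda'V+\gamma'W\ \text{ on }[0,T].
\end{equation}
Then Lemma~\ref{lem:max} applies. Since $M(\pi)=0$ and $e^{-T}\|W(\pi)\|\le v$, it gives $\E_\pi f\le d\,e^{(\lambda(T)+2\gamma_0)v}$. By Markov's inequality,
\begin{equation}\label{eq:markov}
\Pr[\lambda_{\max}(F-\E F)\ge t]\le d\exp\big(-\theta t+(\lambda(T)+2\gamma_0)v\big).
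\end{equation}
The hypotheses of both theorems are invariant under a change of sign, so it is enough to bound this probability.

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Use Lemma~\ref{lem:bar1}, so that $b=\sqrt8R\le3R$ and $T=\ell-2$. The coupling \eqref{eq:coupling} and operator convexity give
\[
(\partial_iM)^2=\big(\E[F(x)-F(y)]\big)^2\preceq\E(F(x)-F(y))^2\preceq\E|B_i-B_J|^2=G_i .
\]
Hence $\Gamma(M)\preceq2V$. Choose
\[
a=\frac{t}{2\ell(v+bt)},\qquad\eta=b\ell a<\frac12,\qquad\theta=(1-\eta)a,\qquad\lambda(\tau)=a^2\tau,\qquad\gamma_0=a^2 .
\]
Then $\kappa a^2\ell^2=\eta$, so $\kappa\gamma_0\le\eta$ and $\kappa\lambda^2\le\eta a^2$ on $[0,T]$. As $\cL V\preceq0$,
\[
\Xi\preceq\big((1-\eta)a^2+\kappa\lambda^2\big)V+\gamma'W\preceq a^2V+\gamma'W .
\]
At $\tau=0$, using $V\preceq W$, the middle expression is at most $a^2(-\eta+\kappa\gamma_0)W\preceq0$. This proves \eqref{eq:goal}. The exponent in \eqref{eq:markov} equals
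\[
-at+a^2\ell(v+bt)=-\frac{t^2}{4\ell(v+bt)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Take $F=X$. Then $\partial_iM=B(\delta_i)$, so \eqref{eq:deriv} gives the identity $\cL V=-\Gamma(M)$ for any weights. One of Lemmas~\ref{lem:bar1} and~\ref{lem:bar2} provides a barrier with $b\le4R$ and $T\le\log_+(2d_*)$. Put
\[
c=b\sqrt{2(T+4)}\le6R\sqrt{5+\log_+d_*},\qquad\theta=\frac t{v+ct},\qquad\eta=\frac{c\theta}2<\frac12,\qquad\lambda_0=\frac{\theta^2}{2(1-\eta)} .
\]
Then $\kappa\lambda_0(T+4)=\eta/(1-\eta)<1$. So $\lambda(\tau)=\lambda_0/(1-\kappa\lambda_0\tau)$ is defined on $[0,T+4]$, and it solves $\lambda'=\kappa\lambda^2$. Take $\gamma_0=2\kappa\lambda_0^2$. Since $\kappa\lambda_0\le1/4$, we have $\kappa\gamma_0\le1/8$.

The first two terms of \eqref{eq:Xi} add up to $(\lambda_0-\lambda)\Gamma(M)\preceq0$. The other two equal $\lambda'V+\gamma'W$, and at $\tau=0$ they are at most $(\frac12+\frac18-1)\gamma_0W\preceq0$. This proves \eqref{eq:goal}. Since $\lambda'\ge\kappa\lambda_0^2$,
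\[
\lambda(T)+2\gamma_0=\lambda(T)+4\kappa\lambda_0^2\le\lambda(T+4)=\frac{\theta^2}{2(1-c\theta)} .
\]
The exponent in \eqref{eq:markov} is therefore at most $-t^2/(2v+2ct)$.
\end{proof}

\section{Gaussian Universality from the Covariance Inequality}

To prove Theorem~\ref{thm:gauss} we put the Gaussian model itself into the function $\Psi$. The leading second order terms then cancel. The rest are handled by the following trace inequality. Its proof by complex interpolation follows the method of \cite{BBvH23,BvH24}.

\begin{lemma}\label{lem:trace}
Let $Y,S,S',G$ and finitely many $C_\alpha$ belong to $\HH_d$, and let $\epsilon_\alpha\in[-1,1]$. Suppose that each of $S^2$, $(S')^2$ and $\sum_\alpha C_\alpha^2$ is at most $G$, and that $G\preceq\rho^2I$. Then the quantities
\[
D^2\Phi(Y)[S,S'],\qquad\sum_\alpha\epsilon_\alpha D^3\Phi(Y)[S,C_\alpha,C_\alpha],\qquad\sum_{\alpha,\beta}\epsilon_\alpha\epsilon_\beta D^4\Phi(Y)[C_\alpha,C_\alpha,C_\beta,C_\beta]
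\]
have absolute value at most $\rho^{m-2}\Tr[e^YG]$, where $m=2,3,4$ respectively.
\end{lemma}
\begin{proof}
By Duhamel's formula, $D^m\Phi(Y)[S_1,\dots,S_m]$ is the average of $\Tr[e^{u_1Y}S_1\cdots e^{u_mY}S_m]$ over all orderings of the arguments and over $u$ uniform in the simplex $\{u\ge0:\sum_lu_l=1\}$. Fix an ordering, and let $\Theta(u)$ be the corresponding trace, summed over the Greek indices with their coefficients $\epsilon$.

The function $\Theta$ is entire, and it is bounded when $\operatorname{Re}u$ lies in the simplex. By the three lines theorem, $u\mapsto\sup_{y\in\mathbb R^m}|\Theta(u+\mathrm iy)|$ is log-convex on the simplex. So it suffices to bound it at a vertex. There one exponential is $e^Y$ times a unitary commuting with $Y$, and the others are unitary. Rotate the trace so that $e^Y$ comes first.

Now attach an auxiliary tensor factor to each Greek index. Replace the right occurrence of $C_\alpha$ by the column operator $\sum_\alpha e_\alpha\otimes C_\alpha$, and the left occurrence by the row operator $\sum_\alpha\epsilon_\alpha e_\alpha^*\otimes C_\alpha$. Do the same for $\beta$. Each operator acts as the identity on any other auxiliary factor that is present. This performs the sums and gives
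\[
\Theta=\Tr[U_1e^{Y/2}O_1U_2O_2\cdots U_mO_me^{Y/2}],
\]
where the $U_l$ are unitary, $\|O_l\|\le\rho$, $O_1O_1^*\preceq G$ and $O_m^*O_m\preceq G$. Hence
\[
|\Theta|\le\|e^{Y/2}O_1\|_{\HS}\,\rho^{m-2}\,\|O_me^{Y/2}\|_{\HS}\le\rho^{m-2}\Tr[e^YG].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
The case $\theta=0$ is trivial. Replacing $(B_j,R,v)$ by $(\theta B_j,|\theta|R,\theta^2v)$, which preserves $\ell$, we may assume that $\theta=1$ and $\rho\le1/(7\ell)$. Use the weights $s_i$ and the barrier $W=W_1$, and set
\[
T=\ell-2,\qquad\eta=\frac1{3\ell},\qquad\lambda(\tau)=2\rho\tau,\qquad\gamma(\tau)=2\rho e^{-(1-\eta)\tau}.
\]
Fix a sign $\sigma\in\{-1,1\}$. Let $\xi$ be Gaussian with mean $p(\nu)$ and covariance $\Sigma(\nu)$, and define
\[
Y=A+B(\xi)+\sigma(\lambda V+\gamma W),\qquad\Psi(\tau,\nu)=\E\Tr e^Y,\qquad\langle K\rangle=\E\Tr[e^YK].
\]

Fix an active $i$. By Theorem~\ref{thm:cov}, $\partial_i\Sigma=N_i^{1/2}ON_i^{1/2}$ for a real symmetric contraction $O$. Diagonalizing $O$, we can write $\partial_i\Sigma=\sum_\alpha\epsilon_\alpha y_\alpha y_\alpha^{\mathsf T}$ with $|\epsilon_\alpha|\le1$ and $\sum_\alpha y_\alpha y_\alpha^{\mathsf T}=N_i$. Put
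\[
C_\alpha=B(y_\alpha),\qquad\Delta=B(\delta_i),\qquad S=\sigma(\lambda\partial_iV+\gamma\partial_iW),\qquad K_i=\lambda G_i+\gamma H_i .
\]

By the Gaussian interpolation formula, varying the covariance at rate $\Sigma'$ acts under the expectation as $\frac12\sum_{j,l}\Sigma'_{jl}\,\partial^2/\partial\xi_j\partial\xi_l$. This holds for singular covariances too, as one sees by adding $\varepsilon I$ and letting $\varepsilon\to0$; all derivatives of $\Phi$ grow at most exponentially. Writing $D_C$ for the derivative in direction $C$, we find that $\partial_i$ acts on $\Phi$ as $\mathcal D=D_{\Delta+S}+\frac12\sum_\alpha\epsilon_\alpha D_{C_\alpha}^2$. Since $\partial_i^2p=0$ and $\partial_i^2\Sigma=-2\delta_i\delta_i^{\mathsf T}$, the second derivative acts as $\mathcal D^2-D_\Delta^2+\sigma D_{\lambda\partial_i^2V+\gamma\partial_i^2W}$. That is,
\[
\partial_i^2\Psi=\sigma\langle\lambda\partial_i^2V+\gamma\partial_i^2W\rangle+\mathcal R_i,
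\]
where, with all derivatives taken at $Y$,
\begin{align*}
\mathcal R_i=\E\Big[&2D^2\Phi[S,\Delta]+D^2\Phi[S,S]+\sum_\alpha\epsilon_\alpha D^3\Phi[\Delta+S,C_\alpha,C_\alpha]\\
&+\frac14\sum_{\alpha,\beta}\epsilon_\alpha\epsilon_\beta D^4\Phi[C_\alpha,C_\alpha,C_\beta,C_\beta]\Big].
\end{align*}

We have $\Delta^2\preceq G_i=\sum_\alpha C_\alpha^2\preceq H_i$. By \eqref{eq:square} and \eqref{eq:deriv}, we also have $(\partial_iV/\rho)^2\preceq G_i$, $(\partial_iW/\rho)^2\preceq H_i$ and $S^2\preceq(\lambda+\gamma)\rho^2K_i$. Bound $D^2\Phi[S,S]$ by \eqref{eq:hess}. In the other terms expand $S$ and apply Lemma~\ref{lem:trace}, with $G=H_i$ where $\partial_iW$ occurs and with $G=G_i$ elsewhere. This gives
\[
|\mathcal R_i|\le\Big(\rho+\frac{\rho^2}4\Big)\langle G_i\rangle+\big(2\rho+(\lambda+\gamma)\rho^2+\rho^2\big)\langle K_i\rangle\le\frac{4\rho}3\langle G_i\rangle+\eta\langle K_i\rangle .
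\]
The last step uses $\lambda+\gamma\le2\rho\ell\le1$, $\rho\le1/14$ and $2\rho+2\rho^2\le15/(49\ell)\le\eta$.

Multiply by $s_i/2$ and sum over $i$. Using \eqref{eq:GH}, $\cL V\preceq0$ and $\cL W\preceq-W$, we obtain
\[
\cL(\sigma\Psi)\le\Big\langle\Big(\frac{4\rho}3+\eta\lambda\Big)V-(1-\eta)\gamma W\Big\rangle .
\]
At $\tau=0$ the right side is nonpositive, because $V\preceq W$ and $\eta\le1/6$. For all $\tau\le T$ it is at most $\langle\lambda'V+\gamma'W\rangle=\partial_\tau(\sigma\Psi)$, because $\eta\lambda\le2\rho/3$. At the point mass at $x$ we have $Y=A+B(x)$. Lemma~\ref{lem:max} now gives
\[
\sigma\,\E\Tr e^{A+X}\le\sigma\Psi(T,\pi).
\]
At $(T,\pi)$ we have $0\preceq\lambda V+\gamma W\preceq2\rho v(T+e^{1/3})I\preceq4Rv\ell\,I$. By monotonicity of $\Phi$, the two choices of $\sigma$ give the two halves of the theorem.
\end{proof}

\begin{corollary}\label{cor:edge}
In the setting of Theorem~\ref{thm:gauss}, let $\sigma_*^2=\sup_{|z|=1}\Var(z^*Xz)$. For $A\in\HH_d$ and $u>0$, with probability at least $1-de^{-u}$,
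\[
\lambda_{\max}(A+X)\le\E\lambda_{\max}(A+Z)+\sigma_*\sqrt{2u}+3(Rv\ell)^{1/3}u^{2/3}+14R\ell u .
\]
\end{corollary}
\begin{proof}
Let $\mu=\E\lambda_{\max}(A+Z)$. Gaussian concentration gives $\E\Tr e^{\theta(A+Z)}\le d\,e^{\theta\mu+\theta^2\sigma_*^2/2}$ for $\theta>0$. If $\theta\le1/(14R\ell)$, then Theorem~\ref{thm:gauss} and Markov's inequality show that $\lambda_{\max}(A+X)\le\mu+u/\theta+\theta\sigma_*^2/2+4\theta^2Rv\ell$ with probability at least $1-de^{-u}$. Choose $1/\theta=\sigma_*/\sqrt{2u}+2(Rv\ell/u)^{1/3}+14R\ell$.
\end{proof}

\section{Comparison with \texorpdfstring{\cite{AK25} and \cite{Erc26}}{Earlier Work}}\label{sec:compare}

We first recall these results for strong Rayleigh measures. Write $p_j=\E_\pi x_j$.

\begin{theorem}[\cite{AK25}]\label{thm:AK}
Let $F$ be a symmetric matrix valued function on $\{0,1\}^n$, and let $C_j\succeq0$. Suppose $(F(x)-F(y))^2\preceq C_j^2$ whenever $x-y=\pm e_j$. Then, for an absolute constant $C$,
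\[
\Pr[\|F-\E F\|\ge t]\le2d\exp\Big(-\frac{t^2}{C(\|\sum_jp_jC_j^2\|+t\max_j\|C_j\|)}\Big).
\]
\end{theorem}

For $k$-homogeneous measures, Ercan \cite{Erc26} proves the bound $2d\exp(-t^2/(2ka^2))$ when each swap changes $F$ by at most $a$ in norm. For sums, the same paper has a Bernstein inequality with variance proxy $\|\sum_jp_jB_j^2-(\E X)^2/k\|$.

The hypothesis of Theorem~\ref{thm:AK} implies that of Theorem~\ref{thm:lip} with $B_j=\sqrt2\,e_j\otimes C_j$, since the squared increment under a swap is at most $2C_i^2+2C_j^2$. Here we can take $v=w$, and our denominator is at most
\[
22\Big\|\sum_jp_j(1-p_j)C_j^2\Big\|+46\,t\max_j\|C_j\| .
\]
So Theorem~\ref{thm:AK} follows from the special case in which the $B_j$ have orthogonal ranges. Ercan's two bounds also follow, up to constants. For the first, take $B_j=a\,e_j\otimes I/\sqrt2$ and note that $\|F-\E F\|\le ka$, because $\Omega$ is the set of bases of a matroid of rank $k$. For the second, subtract $\E X/k$ from each $B_j$ and use Theorem~\ref{thm:sum} with $v=2w$.

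\paragraph{A smaller variance.}
Let $n=2k\ge4$ and $\zeta=e^{2\pi\mathrm i/n}$. Choose a $k$-element set with probability proportional to the product of $|\zeta^i-\zeta^j|^2$ over its pairs. This measure is determinantal, and its kernel $K$ is the projection onto $k$ consecutive Fourier modes. All marginals equal $1/2$. The matrix $U=\operatorname{diag}(\zeta^j)$ shifts the modes by one, so
\[
\Var\Big[\sum_jx_j\zeta^j\Big]=\Tr K-\Tr(KU^*KU)=k-(k-1)=1 .
\]
Consider the functions $F$ that change by at most $|\zeta^i-\zeta^j|$ in norm when a point moves from $i$ to $j$. Theorem~\ref{thm:lip} applies with $B_j=\zeta^jI$, $R=v=1$ and $w=k/2$. It gives
\[
\Pr[\|F-\E F\|\ge t]\le2d\exp\Big(-\frac{t^2}{4(2+\log k)(1+3t)}\Big).
\]
Thus typical deviations are $O(\log k\,\log 2d)$. If $F$ is also linear, then $\Var[F]\preceq I$ by \eqref{eq:laplacian}, and we can take $R=2$ after subtracting one coefficient from all of them. Theorem~\ref{thm:sum} then gives $O(\log^{3/2}2d)$, uniformly in $k$.

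In contrast, the variance proxies in \eqref{eq:kat} and in the three bounds quoted above are all at least $k/2$, already for $F=\sum_jx_j\operatorname{Re}\zeta^j$. For Theorem~\ref{thm:AK} this holds for every extension of $F$ to the cube, since antipodal swaps force $C_j+C_{j+k}\ge2|\operatorname{Re}\zeta^j|$. Those bounds therefore give nothing below the scale $\sqrt k$.

\paragraph{No dimensional factor.}
Let $\Cov(X)$ be the $d^2\times d^2$ covariance matrix of the entries of $X$, so that $\sigma_*^2\le\|\Cov(X)\|$. For $d\ge2$, Bandeira, Boedihardjo and van Handel \cite{BBvH23} proved that
\[
\E\|Z-\E Z\|\le2\|\Var[X]\|^{1/2}+C\big(\|\Var[X]\|\,\|\Cov(X)\|\big)^{1/4}(\log d)^{3/4}.
\]
Corollary~\ref{cor:edge} transfers this to $X$. For example, let $X$ be the adjacency matrix of a random graph on $d$ vertices whose edge set is strong Rayleigh, with edge probabilities at most $q$. We may take $R=1$, $v=2qd$ and $\ell=2$. Also $\Sigma\preceq2qI$ by \eqref{eq:GH}, so $\|\Cov(X)\|\le4q$. Take $u=2\log d$. If $qd/\log^4d\to\infty$, then with probability tending to one,
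\[
\|X-\E X\|\le2\|\Var[X]\|^{1/2}+o(\sqrt{qd})=O(\sqrt{qd}).
\]
Under the same hypotheses Theorem~\ref{thm:AK} gives $O(\sqrt{qd\log d})$.

\medskip
The earlier results keep some advantages. Those of \cite{AK25} cover homogeneous measures with the stochastic covering property. Those of \cite{Erc26} cover Lorentzian measures, have better constants in the worst case, and include a Laplace transform bound under a pointwise bound on the carr\'e du champ, which we do not claim to recover.

\section{Conclusion and Open Questions}

We have shown that matrix concentration under a strong Rayleigh measure is governed by its covariance, for sums and for nonlinear functions dominated by sums. Beyond stochastic covering and closure under external fields and limits, the proofs for homogeneous measures use stability only through Theorem~\ref{thm:cov}.

Two logarithms remain, and we do not know whether either is necessary. Removing $\sqrt{5+\log_+d_*}$ from Theorem~\ref{thm:sum} would give \eqref{eq:indep} for every strong Rayleigh measure, up to the constant in front of $Rt$. We obtain this only when $d_*$ is bounded. The factor $\ell$ in Theorem~\ref{thm:lip} raises a more basic question: does the hypothesis of that theorem imply $\|\Var[F]\|\le C\|\Var[B]\|$? It would also be interesting to know whether any bound with the true variance holds for Lorentzian measures, whose coordinates can be positively correlated.

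\end{document}
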